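# Uniform estimation of composite functions of arbitrary smoothness, using unconstrained bandwidths on Kronecker powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard way of reducing dimension is to model a function of $d$ variables as a composition $f\circ G$ of a univariate link of smoothness $\gamma$ and a feature of smoothness $\beta$. Juditsky, Lepski and Tsybakov found the minimax rate for this model in supremum norm when $\gamma,\beta\le2$. They left open the case of smoother features and the problem of adapting to both parameters. This paper solves both problems. For all $\gamma,\beta>0$ and $d\ge2$ the rate is $(n^{-1}\log n)^{1/(2+\kappa)}$, where
$$\kappa=\max\Big\{\frac d\beta,\ \frac1\gamma\Big(\frac1{\beta\wedge1}+\frac{d-1}\beta\Big),\ \frac d{2\gamma}\Big\},$$
and one estimator attains it over any compact range of $(\gamma,\beta)$. The third term is new. It shows that the earlier lower bound is not sharp in general, and that no smoothness of the feature removes the curse of dimensionality. The estimator is built from kernel smoothers whose unconstrained bandwidth matrices act on the Kronecker powers of the variable. The same results hold for density estimation.

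## 1 Introduction

Composition is one of the most useful structural assumptions in multivariate smoothing. The single-index model takes the target to be a univariate function of a linear feature, and a smooth nonlinear feature gives a much richer class. For integrated losses such classes are well understood through the work of Horowitz and Mammen (2007), Baraud and Birgé (2014) and Schmidt-Hieber (2020), who used them to explain the performance of neural networks. If the feature is smooth enough, the integrated error decreases at a univariate rate.

Locating peaks or level sets calls instead for uniform control of the error. This problem was posed by Juditsky, Lepski and Tsybakov (2009), henceforth JLT. They proved a lower bound for all smoothness parameters and constructed matching estimators when both parameters are at most two. They obtained adaptation to either parameter with the other one known. To the best of our knowledge, the rate for smoother features and the possibility of simultaneous adaptation have remained open.

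There are two obstacles. Up to smoothness two, the level surfaces of the feature can be replaced locally by hyperplanes, so rotated kernels suffice. Beyond it, the smoothing windows must bend with these surfaces, which may degenerate at critical points. Moreover, the selection rules of JLT and of Goldenshluger and Lepski (2009) rely on the commutativity of convolutions, and averages along two families of curved surfaces do not commute.

Our estimator bears a formal resemblance to the approach of Chacón and Duong (2013) to density derivative estimation. Following Wand and Jones (1993) and Chacón, Duong and Wand (2011), they let the data search over all bandwidth matrices, with no constraint on orientation or shape. They made this tractable at every order by arranging higher derivatives as Kronecker powers. Here these two ingredients appear in a different way. A Taylor polynomial is linear in the Kronecker powers of the variable, so an unconstrained matrix acting on those powers produces the curved windows that are needed. The main work is to prove that these windows detect the difference between any two composite functions.

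Section 2 describes the model and the known bounds. Section 3 defines the estimator and states the minimax rate, and Section 4 treats density estimation. All proofs are in the appendix.

## 2 Composite function estimation

For $\alpha>0$ put $p=\lceil\alpha\rceil-1$. Let $\mathcal H_m(\alpha,L)$ consist of the functions on $\mathbb R^m$ whose partial derivatives of orders $0,\dots,p$ are bounded by $L$, those of order $p$ being Hölder continuous with exponent $\alpha-p$ and constant $L$. For $d\ge2$ define
$$\mathcal C(\gamma,\beta,L)=\{f\circ G:\ f\in\mathcal H_1(\gamma,L),\ G\in\mathcal H_d(\beta,L)\}.$$
We observe a member $g$ of this class in Gaussian white noise,
$$dY(x)=g(x)\,dx+n^{-1/2}dW(x),\qquad x\in\mathcal D=[-2,2]^d .$$
As in JLT, boundary effects are avoided by measuring the error on a smaller set. Thus $\|\cdot\|_\infty$ denotes the supremum over $[-1,1]^d$, and the minimax risk is
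$$R_n(\gamma,\beta,L)=\inf_{\hat g}\sup_{g\in\mathcal C(\gamma,\beta,L)}\mathbb E\|\hat g-g\|_\infty .$$

Write $\nu_n=n^{-1}\log n$, with $n\ge3$. JLT showed that $R_n$ is at least of order $\nu_n^{1/(2+\kappa_0)}$, where
$$\kappa_0(\gamma,\beta)=\max\Big\{\frac d\beta,\ \frac1\gamma\Big(\frac1{\beta\wedge1}+\frac{d-1}\beta\Big)\Big\}.$$
They attained this rate for $\gamma,\beta\le2$, up to an iterated logarithm on the line $\beta=d(\gamma-1)+1$. An ordinary kernel estimator attains it when $\gamma\ge\beta\vee1$ or $\beta\le1$. The remaining region is $\beta>\gamma\vee2$, where the structure promises the largest gain. We shall see that the correct exponent is
$$\kappa(\gamma,\beta)=\max\{\kappa_0(\gamma,\beta),\ d/(2\gamma)\}.$$

## 3 Estimation method

Fix $L>0$ and an integer $\Gamma\ge2$. The method uses only the information that $\gamma,\beta\in[1/\Gamma,\Gamma]$.

### 3.1 Unconstrained bandwidths on Kronecker powers

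Stack the Kronecker powers of $x$ into the vector $z(x)=(1,x,x^{\otimes2},\dots,x^{\otimes\Gamma})$, and let $K$ be the indicator of $[-1,1]^{d+1}$. Any real matrix $\mathbf B$ with $d+1$ rows and the appropriate number of columns defines a *window*
$$E_{\mathbf B}=\{x\in\mathcal D: K(\mathbf Bz(x))=1\}$$
and a kernel smoother $Y(E_{\mathbf B})/|E_{\mathbf B}|$. Here $|E|$ is Lebesgue measure, and null windows are discarded.

The matrix $\mathbf B$ acts as an inverse bandwidth. The choice $\mathbf Bz(x)=(\mathbf H^{-1/2}(x-x_0),0)$ gives the usual uniform product kernel at $x_0$ with an unconstrained bandwidth $\mathbf H$. The last row can also hold a multiple of
$$\sum_{q=1}^{\lceil\beta\rceil-1}\frac1{q!}\,\mathsf D^{\otimes q}G(x_0)^\top(x-x_0)^{\otimes q},$$
in which case the window follows the level surface of $G$ through $x_0$. Since $G$ is unknown, we use all matrices.

### 3.2 Selection rule

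A candidate function $\tilde g$ is compared with all the smoothers through the multiresolution criterion
$$\mathrm{MR}(\tilde g)=\sup_{\mathbf B:\,|E_{\mathbf B}|\ge\nu_n}|E_{\mathbf B}|^{-1/2}\Big|Y(E_{\mathbf B})-\int_{E_{\mathbf B}}\tilde g\Big|.$$
Criteria of this type, over intervals or cubes, go back to Nemirovski (1985); see also Grasmair, Li and Munk (2018). Regions with polynomial boundaries are familiar from edge estimation (Korostelev and Tsybakov, 1993).

Consider all pairs $(\tilde g,\tilde\kappa)$ such that $\tilde g\in\mathcal C(\gamma,\beta,L)$ and $\tilde\kappa=\kappa(\gamma,\beta)$ for some $\gamma,\beta\in[1/\Gamma,\Gamma]$. Call a pair *acceptable* if $\mathrm{MR}(\tilde g)\le A\nu_n^{1/2}$, where $A=A(d,\Gamma,L)$ is a sufficiently large constant. Let $(\hat g,\hat\kappa)$ be an acceptable pair whose exponent is within $1/\log n$ of the infimum over acceptable pairs. Put $\hat g=0$ if there is none.

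For measurability, take the supremum over a countable family of these windows that is dense for the measure of the symmetric difference. Likewise, restrict the pairs to a countable dense subset, using uniform distance on $\mathcal D$, and select the first one that qualifies.

### 3.3 Convergence results

Define $\|u\|_*=\sup_{\mathbf B}|E_{\mathbf B}|^{-1/2}\big|\int_{E_{\mathbf B}}u\big|$. Standard arguments control $\|\hat g-g\|_*$. The following deterministic inequality turns that control into a uniform bound.

**Lemma 1.** *For $i=1,2$ let $g_i\in\mathcal C(\gamma_i,\beta_i,L)$ with $\gamma_i,\beta_i\in[1/\Gamma,\Gamma]$, and put $\kappa=\max_i\kappa(\gamma_i,\beta_i)$. Then*
$$\|g_1-g_2\|_\infty^{1+\kappa/2}\le C(d,\Gamma,L)\,\|g_1-g_2\|_* .$$

The two functions may have unrelated features and different smoothness. This permits adaptation even though the classes are not nested.

**Theorem 1.** *For all $\gamma,\beta\in[1/\Gamma,\Gamma]$, the estimator $\hat g$ satisfies*
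$$\sup_{g\in\mathcal C(\gamma,\beta,L)}\mathbb E\|\hat g-g\|_\infty\le C(d,\Gamma,L)\,\nu_n^{1/\{2+\kappa(\gamma,\beta)\}}.$$
*For every $d\ge2$ and $\gamma,\beta,L>0$, the minimax risk satisfies $R_n(\gamma,\beta,L)\asymp\nu_n^{1/\{2+\kappa(\gamma,\beta)\}}$ as $n\to\infty$.*

Each term of $\kappa$ corresponds to a way of changing $g$ by $\delta$ on a small set. A bump in $G$ occupies volume $\delta^{d/\beta}$. For $\beta\ge1$, bending a thin ridge affects volume $\delta^{1/\gamma+(d-1)/(\gamma\beta)}$. Finally, a bump in $f$ placed at the minimum value of a quadratic $G$ occupies volume $\delta^{d/(2\gamma)}$.

The last effect is strictly the worst exactly when
$$d\ge3\quad\text{and}\quad\beta>\max\{2\gamma,\ 2(d-1)/(d-2)\}.$$
In this region the rate in the JLT lower bound cannot be attained. Everywhere else Theorem 1 attains it, with no additional logarithmic factor. As $\beta\to\infty$, the exponent $\kappa_0$ approaches the univariate value $1/\gamma$, whereas $\kappa$ approaches $d/(2\gamma)$. Thus an arbitrarily smooth feature only halves the effective dimension. Table 1 illustrates the difference.

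| | $\beta=2$ | $\beta=4$ | $\beta=10$ |
|---|---|---|---|
| $d=2$ | 0.286 (0.286) | 0.308 (0.308) | 0.323 (0.323) |
| $d=4$ | 0.222 (0.222) | 0.250 (0.267) | 0.250 (0.303) |
| $d=10$ | 0.133 (0.133) | 0.143 (0.190) | 0.143 (0.256) |

*Table 1. The minimax exponent $1/(2+\kappa)$ for $\gamma=1$, with $1/(2+\kappa_0)$ in parentheses.*

These results concern rates. The constant in Lemma 1 is not explicit, and we do not claim that $\hat g$ can be computed efficiently.

## 4 Application to density estimation

Lemma 1 does not involve the noise model. Suppose that $X_1,\dots,X_n$ are independent, with a density on $\mathbb R^d$ that coincides on $\mathcal D$ with some $g\in\mathcal C(\gamma,\beta,L)$. Take $Y$ to be the empirical measure. The smoothers of Section 3.1 are then kernel density estimators, and $\hat g$ is defined as before.

**Theorem 2.** *Both assertions of Theorem 1 hold for this class of densities.*

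The densities that force the term $d/(2\gamma)$ are, on $\mathcal D$, functions of the distance to a point, with a small peak at that point. The new regime therefore arises already when searching for a bump at the centre of spherical contours.

## A Appendix: proofs

Put $\lambda=1/(2\Gamma^2)$, and let $\operatorname{av}$ denote a Lebesgue average. We often use Markov's inequality: a polynomial of bounded degree that is bounded by $M$ on a ball of radius $h$ has gradient $O(M/h)$ there.

### A.1 Algebraic functions

Call a function $\varphi$ on $[-h,h]$ *algebraic of degree $N$* if it extends holomorphically to $|s|<2h$ and satisfies $P(s,\varphi(s))=0$ for a nonzero polynomial $P$ of degree at most $N$. By taking resultants, sums and products of such functions are algebraic of degree bounded in terms of $N$. When the degree is not mentioned, it is bounded in terms of $d$ and $\Gamma$.

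Inequalities like the next one are known; see Fefferman and Narasimhan (1994) and Roytwarf and Yomdin (1997).

**Lemma 2.** *(a) If $\varphi$ is algebraic of degree $N$ and $I\subset[-h,h]$ is an interval of length at least $ch$, then*
$$\sup_{[-h,h]}\big(|\varphi|+h|\varphi'|\big)\le C(N,c)\sup_I|\varphi|.$$

*(b) Let $|w|\le M$ on $[-\ell,\ell]$ and $0\le\zeta\le1$. Suppose that, for every $\vartheta\in(0,1]$, the restriction of $w$ to $[-\vartheta\ell,\vartheta\ell]$ is within $M(\vartheta^\lambda+\zeta)$ of an algebraic function of degree $N$. Then*
$$|w(s)-w(0)|\le C(N)M\{(|s|/\ell)^{\lambda/2}+\zeta\}.$$

*Proof.* For (a), take $h=1$ and $\varphi=\sum_qc_qs^q$ nonconstant. Choosing $P$ irreducible shows that $\varphi$ takes each value at most $N$ times in $|s|<2$. For such functions Cartwright's theorem (Hayman, 1994, Chapter 2) states that
$$\sup_{|s|\le r}|\varphi|\le C(N,r)\max_{q\le N}|c_q|,\qquad r<2 .$$
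Normalize this maximum to be one. The resulting family is normal, and none of its limits vanishes identically. Hence $\varphi$ and $\varphi'$ are uniformly bounded on $[-1,1]$, and $\sup_I|\varphi|$ is uniformly bounded below.

For (b), take $\vartheta=(|s|/\ell)^{1/2}$. The approximant is bounded by $3M$, so by (a) it changes by $O(M\vartheta)$ between $0$ and $s$. ∎

### A.2 Proof of Lemma 1: localization and scales

Suppose that the lemma is false. Then there is a sequence of pairs $g_i=f_i\circ G_i$, with possibly varying smoothness parameters, such that $u=g_1-g_2$ satisfies $\|u\|_*<\epsilon\|u\|_\infty^{1+\kappa/2}$ with $\epsilon\to0$. We suppress the index of the sequence. The functions $u$ are uniformly bounded and uniformly Hölder continuous, and cubes are windows. Therefore $\sup_{\mathcal D}|u|\to0$.

We choose a base point by a standard doubling argument (compare Poláčik, Quittner and Souplet, 2007). Start at a maximizer of $|u|$ on $[-1,1]^d$. If the current value is $M$ and some point within distance $M^\lambda$ has $|u|>2M$, move there. The values at least double and remain $o(1)$, so the total displacement is $o(1)$ and the process stops. After a translation and a change of sign, $u(0)=M\to0$ and
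$$|u(x)|\le2M\ \text{ for }|x|\le M^\lambda,\qquad\Big|\int_Eu\Big|\le\epsilon M(v^d|E|)^{1/2}\ \text{ for all windows }E,\tag{1}$$
where $v=M^{\kappa/d}$. We may rotate coordinates, since this preserves polynomial degrees and changes $L$ by a bounded factor.

Let $\theta>0$ be a small fixed number. Constants in $O(\cdot)$ and $\lesssim$ are uniform along the sequence and independent of $\theta$. Terms $o(1)$ tend to zero for fixed $\theta$. We write
$$X\approx X'\quad\text{if}\quad|X-X'|\le M\{O(\theta^{\lambda/4})+o(1)\}.$$
All subsequences will be chosen independently of $\theta$, so that $M\approx0$ is a contradiction.

Set $\eta_i=M^{1/\gamma_i}$. The definition of $\kappa$ gives
$$v^{\beta_i}\le M\wedge\eta_i,\qquad v^2\le\eta_i,\qquad v^d\le\eta_i^{1+(d-1)/\beta_i}.\tag{2}$$
If $\beta_i>1$, put $a_i=|\nabla G_i(0)|$ and $\sigma_i=v\wedge(\eta_i/a_i)$. Otherwise put $\sigma_i=v$. Label the functions so that $\sigma_1\le\sigma_2$, and define
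$$r(t)=(v^d/t)^{1/(d-1)},\qquad\rho_i=r(\sigma_i)\ge v .$$
A box of thickness $t$ and side $r(t)$ has volume $v^d$. By (2),
$$\rho_i^{\beta_i}\lesssim\eta_i .\tag{3}$$
In particular $\rho_1=o(M^\lambda)$. All points used below are within $O(\rho_1)$ of the origin, so $|u|\le2M$ at each of them.

For $\beta_i>1$, let $\mu_i=1\wedge(\beta_i-1)$ if $d\ge3$, and $\mu_i=(\beta_i-1)/(\beta_i+1)$ if $d=2$. Then $v^{1+\mu_i}\le\eta_i$ by (2), and $\mu_i/(d-1)\le1-\lambda$. Hence
$$|\nabla G_i(x)-\nabla G_i(x')|\lesssim|x-x'|^{\mu_i},\qquad r(t)^{\mu_i}\le\frac{\eta_i}t\Big(\frac tv\Big)^\lambda\quad(0<t\le v).\tag{4}$$

**Lemma 3.** *Let $0<t\le\sigma_i$, $\ell_i(t)=t^{1-\lambda}\sigma_i^\lambda$ and $0<\vartheta\le1$. On any ball of radius $4\vartheta\ell_i(t)$ centred within $O(r(t))$ of the origin, $g_i$ is within $O(M\vartheta^\lambda)$ of a polynomial of degree at most $\Gamma^2$.*

*Proof.* The oscillation of $G_i$ on the ball is $O(\eta_i\vartheta^{\beta_i\wedge1})$. For $\beta_i\le1$ this follows from (2). For $\beta_i>1$ it follows from (4), which gives $|\nabla G_i|\lesssim\eta_i/\ell_i(t)$. Replacing $f_i$ by its Taylor polynomial therefore costs $O(M\vartheta^{\gamma_i(\beta_i\wedge1)})$. That polynomial has bounded coefficients, so replacing $G_i$ by its Taylor polynomial costs a further $O((\vartheta v)^{\beta_i})=O(M\vartheta^{\beta_i})$. ∎

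Lemma 3 with $t=\sigma_1$ and Lemma 2(b) show that, within $O(\rho_1)$ of the origin,
$$|u(x)-u(x')|\lesssim M(|x-x'|/\sigma_1)^{\lambda/2}.\tag{5}$$
If $\sigma_1\gtrsim v$ along a subsequence, then $u\ge M/2$ on a cube of side $cv$, contrary to (1). Thus $\sigma_1=o(v)$.

### A.3 Flattening the level surfaces

Consider an index with $\sigma_i=o(v)$. Then $\beta_i>1$ and $\sigma_i=\eta_i/a_i$. Put
$$\zeta_i=(\sigma_i/v)^\lambda,\qquad T_i=\frac{G_i-G_i(0)}{a_i},\qquad F_i(t)=f_i(G_i(0)+a_it),$$
so that $g_i=F_i\circ T_i$. Use orthonormal coordinates $x=(x_1,y)$, depending on $i$, in which $\nabla T_i(0)=e_1$. By (4), the map $\Psi_i(x)=(T_i(x),y)$ has derivative $\mathbf I_d+O(\zeta_i)$ within $O(\rho_i)$ of the origin. Let $\Phi_i$ be its inverse there, and put $U_i=u\circ\Phi_i$.

**Lemma 4.** *The following hold within $O(\rho_i)$ of the origin.*

*(a) For a point $z$, a unit vector $e$ and $h\lesssim\rho_i$, the curve $\Phi_i(z+se)$, $|s|\le h$, is within $O(h^{\beta_i}/a_i)$ of a curve with algebraic coordinates. Both curves stay within $2h$ of $\Phi_i(z)$.*

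*(b) If $I$ is an interval of length $t\lesssim v$ and $J\subset\mathbb R^{d-1}$ is a cube of side $b\lesssim\rho_i$, then*
$$|\operatorname{av}_{I\times J}U_i|\lesssim M\Big\{\epsilon\Big(\frac{v^d}{tb^{d-1}}\Big)^{1/2}+\frac{\sigma_ib}{t\rho_i}+\zeta_i\Big\}.$$

*Proof.* (a) Form $\Psi^*$ by replacing $T_i$ with its Taylor polynomial $T^*$ at $\Phi_i(z)$. On the complex ball of radius $4h$ about that point, $\nabla T^*$ varies by $O(h/a_i)$, which is $O(\zeta_i)$ by (4). The contraction principle gives a holomorphic inverse $\Phi^*$ on the complex ball of radius $2h$ about $z$. It is real at real points and has derivative $\mathbf I_d+o(1)$.

Along a line, the first coordinate of $\Phi^*$ solves a nontrivial polynomial equation of bounded degree, and the other coordinates are affine. The error bound follows from $|\Psi^*-\Psi_i|\lesssim h^{\beta_i}/a_i$.

(b) Let $x^0$ be the image under $\Phi_i$ of the centre of $I\times J$, and let $T^*$ be the Taylor polynomial of $T_i$ at $x^0$. The set
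$$E=\{x:\ T^*(x)\in I,\ y\in J,\ |x_1-x_1^0|\le2\sqrt d\,(t+b)\}$$
is a window. The last two conditions define a box containing $\Phi_i(I\times J)$, on which $|T^*-T_i|\le\xi$ with $\xi=O((t+b)^{\beta_i}/a_i)$. By (2) and (3),
$$\xi/t\lesssim\sigma_ib/(t\rho_i)+\sigma_i/v .$$
If $\xi>t$, the assertion follows from $|u|\le2M$. Otherwise $|E|\lesssim tb^{d-1}$, and $\Psi_i(E)$ differs from $I\times J$ by measure at most $4\xi b^{d-1}$. Apply (1), noting that the Jacobian is $1+O(\zeta_i)$. ∎

### A.4 Continuity at the coarser scale

The next step improves (5) from scale $\sigma_1$ to scale $\sigma_2$. It telescopes over boxes of varying shape, a device that JLT used with flat boxes.

**Lemma 5.** *If $|x|,|x'|\lesssim\rho_2$ and $|x-x'|\lesssim\theta\sigma_2$, then $u(x)\approx u(x')$.*

*Proof.* We first record an approximation property. Let $\sigma_1\le t\le\sigma_2$, $|z|\lesssim r(t)$ and $h=\vartheta\ell_2(t)$ with $0<\vartheta\le1$. Then, for a unit vector $e$ and $|s|\le h$,
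$$g_2(\Phi_1(z+se))\ \text{ is within }O\big(M(\vartheta^\lambda+\zeta_1)\big)\text{ of an algebraic function.}\tag{6}$$
Indeed, let $p$ be the polynomial given by Lemma 3 for $g_2$ on the ball of radius $4h$ about $\Phi_1(z)$. Since $g_2=g_1-u$, the oscillation of $p$ there is at most of order
$$M+(a_1h)^{\gamma_1\wedge1}\lesssim M+a_1h(1+M/\eta_1).$$
By Markov's inequality, substituting the curve of Lemma 4(a) into $p$ causes an error of order
$$Mh^{\beta_1-1}/a_1+h^{\beta_1}(1+M/\eta_1)\lesssim M(\sigma_1/v+\vartheta),$$
where we used $h\le\vartheta v$ and (2). This proves (6).

Fix $(t_*,y_*)$ within $O(\rho_2)$ of the origin. Put $s_k=2^{-k}\sigma_2$ for $0\le k\le k_*$, where $\sigma_1\le s_{k_*}<2\sigma_1$, and let
$$I_k=[t_*-\theta s_k,\ t_*+\theta s_k],\qquad A_k=\operatorname{av}_{t\in I_k}U_1(t,y_*).$$
By (5), $|A_{k_*}-U_1(t_*,y_*)|\lesssim M\theta^{\lambda/2}$.

Let $t_k=\sigma_1\vee(2^{-k\lambda/2}s_k)$, so that $s_k/\ell_2(t_k)\le2^{-k\lambda/2}$. Let $J_k$ be the cube with centre $y_*$ and side $\theta^2r(t_k)$. The difference
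$$D(t,y)=U_1(t,y)-U_1(t,y_*)=g_2(\Phi_1(t,y_*))-g_2(\Phi_1(t,y))$$
is bounded by $4M$. By (6) and Lemma 2(b), on $I_k\times J_k$,
$$|D(t,y)-D(t_*,y)|\lesssim M\{(\theta2^{-k\lambda/2})^{\lambda/2}+\zeta_1\}.$$
Average the identity $U_1(t,y_*)=U_1(t,y)-D(t,y)$ over $I_k\times J_k$ and over $I_{k+1}\times J_k$, and subtract. Lemma 4(b) gives
$$|A_k-A_{k+1}|\lesssim M\Big\{\epsilon\theta^{-d}\Big(\frac{t_k}{s_k}\Big)^{1/2}+\theta\frac{\sigma_1}{s_k}+(\theta2^{-k\lambda/2})^{\lambda/2}+\zeta_1\Big\}.$$
We have $t_k/s_k\le2^{-k\lambda/2}+\sigma_1/s_k$, so the first three terms sum geometrically. Also $k_*\zeta_1\le(\sigma_1/v)^\lambda\log_2(v/\sigma_1)\to0$. Consequently,
$$|U_1(t_*,y_*)-A_0|\lesssim M\{\theta^{\lambda/2}+o(1)\},$$
uniformly in the base point.

Moving $t_*$ by $O(\theta^2\sigma_2)$ changes $A_0$ by $O(M\theta)$. For fixed $t$, the function $U_1(t,\cdot)$ is a constant minus $g_2\circ\Phi_1$. Thus (6) with $t=\sigma_2$ and Lemma 2(b) show that moving $y_*$ by $O(\theta^2\sigma_2)$ changes $U_1$ by $O(M(\theta^\lambda+\zeta_1))$. Replacing $\theta$ by $\theta^{1/2}$ completes the proof. ∎

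If $\sigma_2\gtrsim v$ along a subsequence, Lemma 5 and (1), applied to a cube of side $\theta\sigma_2$, give $M\approx0$. Hence $\sigma_2=o(v)$, and Section A.3 applies to both functions.

From now on write $\sigma=\sigma_2$ and $\rho=\rho_2$. Let $\sigma\le\tau\le v$. For either index and for boxes within $O(\rho)$ of the origin, Lemma 4(b) gives
$$\operatorname{av}_{I\times J}U_i\approx0\quad\text{if }|I|=2\theta\tau\text{ and }J\text{ has side in }[\theta^2r(\tau),\theta^2\rho].\tag{7}$$
Taking $\tau=\sigma$ and using Lemma 5, we also obtain
$$\operatorname{av}_{y\in J}U_i(t,y)\approx0\quad\text{if }J\text{ has side }\theta^2\rho .\tag{8}$$

In the coordinates of $\Phi_1$, measure the angle between the two families of surfaces by
$$N=\partial_1T_1\,\nabla T_2-\partial_1T_2\,\nabla T_1,\qquad\Delta=\rho\max_{2\le m\le d}\ \max_{y\in J_*}|N_m(\Phi_1(0,y))|,$$
where $J_*=[-\rho,\rho]^{d-1}$ and $y=(y_2,\dots,y_d)$. Note that $N_1=0$ and $\Delta\lesssim\rho$. Implicit differentiation gives
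$$\partial_{y_m}(T_2\circ\Phi_1)=(N_m/\partial_1T_1)\circ\Phi_1=\{1+o(1)\}\,N_m\circ\Phi_1 .\tag{9}$$
Along a subsequence, either $\Delta/\sigma\to\infty$ or $\Delta\lesssim\sigma$. We treat these cases in turn.

### A.5 Transversal level surfaces

Suppose that $\Delta/\sigma\to\infty$. By (3), within $O(\rho)$ of the origin each $\nabla T_i$ is within $O(\sigma/\rho)$ of a bounded polynomial map. The same holds for $N$, and its approximant has gradient $O(1/\rho)$ by Markov's inequality. Therefore
$$|N(x)-N(x')|\lesssim(|x-x'|+\sigma)/\rho .\tag{10}$$
By Lemma 4(a), on each chord of $J_*$ parallel to an axis, $N_m(\Phi_1(0,y))$ is within $O(\sigma/\rho)$ of an algebraic function. That function has derivative $O(\Delta/\rho^2)$ by Lemma 2(a).

Choose $m$ and a point attaining the maximum in $\Delta$, and let $J\subset J_*$ be an axis-parallel cube of side $\theta^2\rho$ containing this point. Put $Q=T_2\circ\Phi_1$. Changing one coordinate at a time and using (9) and (10), we find that
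$$|\partial_{y_m}Q(t,y)|=\frac\Delta\rho\{1+O(\theta^2)+o(1)\},\qquad y\in J,\ |t|\le\theta^3\Delta .$$

Fix the other coordinates and let $y_m$ be uniform on its side of $J$. Then $Q(t,y)$ has density $\{1+O(\theta^2)+o(1)\}/(\theta^2\Delta)$ on an interval. Its endpoints are within $O(\theta^3\Delta)$ of those for $t=0$. The two laws therefore have total variation distance $O(\theta)+o(1)$.

Since $F_2(Q(t,y))=F_1(t)-U_1(t,y)$, the oscillation of $F_2$ on each of these overlapping intervals is at most $4M$. Together with (8), this yields
$$F_1(t)\approx\operatorname{av}_JF_2(Q(t,\cdot))\approx\operatorname{av}_JF_2(Q(0,\cdot))\approx F_1(0),\qquad|t|\le\theta^3\Delta .\tag{11}$$

Now move along the surface $T_2=0$. A unit tangent vector $e$ satisfies $|e^\top\nabla T_1|\lesssim|N|$. This follows from the definition of $N$ if $|\partial_1T_2|\ge1/2$, and otherwise $|N|\ge1/3$. By (10), for $|x|\le\rho$,
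$$|e^\top\nabla T_1(x)|\lesssim\{\Delta+|T_1(x)|\}/\rho .$$
Apply Gronwall's inequality along the images under $\Phi_2(0,\cdot)$ of rays from the origin. It gives $|T_1(\Phi_2(0,y))|\lesssim\theta^4\Delta$ on the centred cube of side $\theta^4\rho$. By (11), on that cube,
$$U_2(0,y)\approx F_1(0)-F_2(0)=M .$$
Equation (8), with $\theta^2$ in place of $\theta$, now gives the contradiction $M\approx0$.

### A.6 Nearly parallel level surfaces

Suppose that $\Delta\lesssim\sigma$. Then $N(0)\to0$. After reflecting $G_2$ and $f_2$ if necessary, $\nabla T_2(0)-\nabla T_1(0)\to0$.

For an index $l$ with $\gamma_l>1$, define
$$S_l(t)=\sup_{|s|\le t}|F_l'(s)|,\qquad R_l(t)=a_l(a_lt)^{\gamma_l-1}=\frac Mt\Big(\frac t{\sigma_l}\Big)^{\gamma_l}.$$
On $[-t,t]$, the function $F_l'$ is within $O(R_l(t))$ of its Taylor polynomial. Call $t\in[\sigma,\theta v]$ *steep* if $S_l(t)\ge R_l(t)/\theta$ for some such index.

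**No steep scale.** By (9), $|T_2(\Phi_1(0,y))|\lesssim\theta^2\sigma$ on the centred cube of side $\theta^2\rho$. Thus
$$|U_1(0,y)-M|=|F_2(T_2(\Phi_1(0,y)))-F_2(0)|$$
is $O(M\theta^{2\gamma_2})$ if $\gamma_2\le1$. If $\gamma_2>1$, it is $O(M\theta)$ because $S_2(\sigma)<M/(\theta\sigma)$. In either case (8) gives $M\approx0$.

**A steep scale exists.** Let $\tau$ be the largest one, let $j$ be an index for which it is steep, and let $i$ be the other index. Put
$$S=S_j(\tau),\qquad b=\theta r(\tau),\qquad Q=T_j\circ\Phi_i,\qquad w(t,y)=Q(t,y)-Q(t,0).$$
Then $\tau\le b\le\theta\rho$, $M/S\le\theta\tau$ and $\partial_tQ=1+o(1)$. Also $U_i=\pm\{F_i(t)-F_j(Q)\}$, with a fixed sign. Taylor approximation and Markov's inequality give
$$|F_j'(s)-F_j'(s')|\lesssim S(|s-s'|/\tau+\theta),\qquad|s|,|s'|\le\tau .\tag{12}$$

Hence $|F_j'|\ge S/2$ on an interval $I^*\subset[-\tau,\tau]$ of length $c\tau$, with $c$ independent of $\theta$. The values of $t$ for which $Q(t,0)$ lies in the middle third of $I^*$ form an interval $I^\circ\subset[-\tau,\tau]$ of length $\gtrsim\tau$.

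For $t\in I^\circ$ and $y\in J_*$ we have $|F_j(Q(t,y))-F_j(Q(t,0))|\le4M$. Since $8M/S<c\tau/3$ for small $\theta$, continuity in $y$ prevents $Q(t,y)$ from leaving $I^*$. Therefore
$$|w|\le8M/S\quad\text{on }I^\circ\times J_* .\tag{13}$$
Moreover, $F_i$ oscillates by at least $cS\tau/6-4M\gtrsim S\tau$ on $I^\circ$. So both $F_1$ and $F_2$ oscillate by $\gtrsim S\tau$ on $[-\tau,\tau]$.

We claim that
$$b^{\beta_l}/a_l\lesssim M/S,\qquad l=1,2 .\tag{14}$$
If $\gamma_l\le1$, the oscillation bound gives $S\tau\lesssim M(\tau/\sigma_l)^{\gamma_l}\le M\tau/\sigma_l$. The claim follows because $b^{\beta_l}/a_l\lesssim\sigma_l$ by (3).

If $\gamma_l>1$, the oscillation bound gives $S\lesssim S_l(\tau)$. When $\tau=\theta v$, we have $b\le v$ and $S_l(\tau)\lesssim a_l$, so (2) proves the claim. When $\tau<\theta v$, maximality gives $S_l(\tau)\le R_l(\tau)/\theta$. As $\beta_l>1$, it follows that
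$$Sb^{\beta_l}/a_l\lesssim(a_l\tau)^{\gamma_l-1}r(\tau)^{\beta_l}.$$
The right side is a multiple of a power of $\tau$, so its maximum on $[\sigma_l,v]$ is at an endpoint. At $\sigma_l$ it equals $\eta_l^{\gamma_l-1}\rho_l^{\beta_l}\lesssim M$, and at $v$ it is $O(v^{\beta_l})=O(M)$. This proves (14).

By Lemma 4(a), Taylor expansion of $T_j$ and (14), on any segment of half-length at most $\vartheta b$ the function $Q$ is within $O(\vartheta M/S)$ of an algebraic function. Lemma 2(a) therefore extends (13) to
$$|w|\lesssim M/S\quad\text{on }[-\tau,\tau]\times J_* .$$
Let $I=[-\theta\tau,\theta\tau]$, and let $J'$ be the centred cube of side $\theta b=\theta^2r(\tau)$. Since $w(0,0)=0$, Lemma 2(b) gives
$$Sw(t,y)\approx Sw(0,y)\ \text{ on }I\times J_*,\qquad Sw(0,y)\approx0\ \text{ on }J'.\tag{15}$$

On $I\times J_*$ we have $|Q|\lesssim\theta\tau$. Equations (12) and (15) thus yield
$$U_i(t,y)-U_i(t,0)\approx\mp F_j'(0)\,w(0,y)\approx U_i(0,y)-M .\tag{16}$$
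Average (16) over $I\times J'$. By (7) and (15), $\operatorname{av}_IU_i(\cdot,0)\approx0$. Next average (16) over $I\times J$, where $J$ is the centred cube of side $\theta^2\rho$. The left side is $\approx0$ by (7) and the preceding sentence. The right side is $\approx-M$ by (8).

Every case leads to $M\approx0$, and Lemma 1 is proved. ∎

### A.7 Upper bounds in Theorems 1 and 2

Windows are defined by a bounded number of polynomial inequalities of bounded degree, so they form a Vapnik–Chervonenkis class. In both models we claim that, for large $A$,
$$\mathbb P\{\mathrm{MR}(g)>(A-1)\nu_n^{1/2}\}\le1/n .\tag{17}$$

In white noise, the functions $|E|^{-1/2}1_E$ with $|E|\ge\nu_n$ have $L_2$ covering numbers at most $(Cn/\delta)^C$ at radius $\delta\le1$. Dudley's entropy bound shows that $\sup_E|E|^{-1/2}|W(E)|$ has mean $O(\sqrt{\log n})$. By Gaussian concentration, it exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ (Giné and Nickl, 2016, Chapter 2). This gives (17).

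In the density model, the relative Vapnik–Chervonenkis inequalities (Boucheron, Bousquet and Lugosi, 2005, Section 5.1) imply that, with probability at least $1-1/n$,
$$|Y(E)-P(E)|\le C\{(P(E)\nu_n)^{1/2}+\nu_n\}\quad\text{for all windows }E,$$
where $P(E)=\int_Eg\le L|E|$. This again gives (17).

Outside the event in (17), every candidate sufficiently close to $g$ is acceptable. Hence $\hat\kappa\le\kappa(\gamma,\beta)+1/\log n$. Windows of measure at least $\nu_n$ contribute at most $2A\nu_n^{1/2}$ to $\|\hat g-g\|_*$, and smaller windows contribute at most $2L\nu_n^{1/2}$. By Lemma 1,
$$\|\hat g-g\|_\infty\le C\nu_n^{1/\{2+\kappa(\gamma,\beta)+1/\log n\}}\le C'\nu_n^{1/\{2+\kappa(\gamma,\beta)\}}.$$
The exceptional event adds at most $2L/n$ to the risk. ∎

### A.8 Lower bounds in Theorems 1 and 2

We use Theorem 2.5 of Tsybakov (2009) in the following form. Suppose that $g_0,\dots,g_m$, with $m\ge2$, are $2s$-separated, and that each of their laws has Kullback–Leibler divergence at most $(\log m)/10$ from the law under $g_0$. Then the minimax risk is at least an absolute constant times $s$.

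Let $\psi(t)=\exp\{1-(1-t^2)^{-1}\}$ for $|t|<1$, and zero elsewhere. Let $\chi$ be smooth, compactly supported and equal to one on $\mathcal D$. For small $\delta$ put $\eta=\delta^{1/\gamma}$ and $f_\delta(t)=c\delta\psi(t/\eta)$. If $c$ is small enough, all the links and features below belong to their Hölder classes with constant $L/2$. The first two constructions recover the bounds of JLT and are included for completeness.

1. For $\kappa'=d/\beta$, take $g_0=0$ and $g_k=c\sin G_k$, where $G_k(x)=c\delta\psi(|x-x^k|/\delta^{1/\beta})$.

2. For $\kappa'=\gamma^{-1}\{(\beta\wedge1)^{-1}+(d-1)/\beta\}$, take $g_k=f_\delta\circ G_k$. If $\beta\ge1$, write $x=(x_1,y)$ and use
$$G_0=c\chi x_1,\qquad G_k=G_0+c\eta\psi(|y-y^k|/\eta^{1/\beta}).$$
On $\mathcal D$, the difference $g_k-g_0$ vanishes unless $|x_1|\lesssim\eta$ and $|y-y^k|\le\eta^{1/\beta}$. At $(0,y^k)$ its size is $c\delta\{1-\psi(c)\}$. If $\beta<1$, use $G_0=0$ and $G_k=c\eta\psi(|x-x^k|/\eta^{1/\beta})$.

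3. For $\kappa'=d/(2\gamma)$, take $g_0=0$ and
$$g_k(x)=f_\delta\big(c\chi(x)|x-x^k|^2\big).$$
On $\mathcal D$ this is a bump of height $c\delta$ and radius $(\eta/c)^{1/2}$.

In each case we can choose $m\ge\delta^{-c'}$ centres, with $c'>0$ and coordinates in $[-1,1]$, so that the differences $g_k-g_0$ have disjoint supports in $\mathcal D$. They satisfy
$$\|g_k-g_0\|_\infty\asymp\delta,\qquad\int_{\mathcal D}(g_k-g_0)^2\lesssim\delta^{2+\kappa'}.$$
In white noise the divergences are therefore $O(n\delta^{2+\kappa'})$.

For densities, add the same small positive constant to every link, so that the mass of $\mathcal D$ is at most $1/2$. Spread the remaining mass uniformly over a fixed cube outside $\mathcal D$. These densities are bounded below on their common support, so the chi-squared bound gives divergences of the same order.

Take $\delta=c_0\nu_n^{1/(2+\kappa')}$ with $c_0$ small. The cited theorem gives risk $\gtrsim\delta$ for large $n$, and the largest of the three values of $\kappa'$ is $\kappa(\gamma,\beta)$. Any fixed $(\gamma,\beta)$ lies in $[1/\Gamma,\Gamma]^2$ for some $\Gamma$, so Section A.7 supplies the matching upper bound. ∎

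## References

Baraud, Y. and Birgé, L. (2014). Estimating composite functions by model selection. *Ann. Inst. H. Poincaré Probab. Statist.*, 50, 285–314.

Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.*, 9, 323–375.

Chacón, J. E. and Duong, T. (2013). Data-driven density derivative estimation, with applications to nonparametric clustering and bump hunting. *Electron. J. Stat.*, 7, 499–532. arXiv:1204.6160.

Chacón, J. E., Duong, T. and Wand, M. P. (2011). Asymptotics for general multivariate kernel density derivative estimators. *Statist. Sinica*, 21, 807–840.

Fefferman, C. and Narasimhan, R. (1994). On the polynomial-like behaviour of certain algebraic functions. *Ann. Inst. Fourier*, 44, 1091–1179.

Giné, E. and Nickl, R. (2016). *Mathematical Foundations of Infinite-Dimensional Statistical Models*. Cambridge University Press.

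Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $L_p$-norm oracle inequalities. *Probab. Theory Related Fields*, 143, 41–71.

Grasmair, M., Li, H. and Munk, A. (2018). Variational multiscale nonparametric regression: smooth functions. *Ann. Inst. H. Poincaré Probab. Statist.*, 54, 1058–1097.

Hayman, W. K. (1994). *Multivalent Functions*, 2nd edition. Cambridge University Press.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.*, 35, 2589–2619.

Juditsky, A. B., Lepski, O. V. and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. *Ann. Statist.*, 37, 1360–1404.

Korostelev, A. P. and Tsybakov, A. B. (1993). *Minimax Theory of Image Reconstruction*. Springer.

Nemirovski, A. S. (1985). Nonparametric estimation of smooth regression functions. *Soviet J. Comput. Systems Sci.*, 23, 1–11.

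Poláčik, P., Quittner, P. and Souplet, P. (2007). Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. *Duke Math. J.*, 139, 555–579.

Roytwarf, N. and Yomdin, Y. (1997). Bernstein classes. *Ann. Inst. Fourier*, 47, 825–858.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.*, 48, 1875–1897.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Wand, M. P. and Jones, M. C. (1993). Comparison of smoothing parameterizations in bivariate kernel density estimation. *J. Amer. Statist. Assoc.*, 88, 520–528.
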